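\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Leb}{\mathcal L}
\newcommand{\rb}{\overline\rho}
\newcommand{\Cb}{\overline C}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vreg}{V_{\operatorname{reg}}}
\newcommand{\step}[1]{\par\smallskip\textit{#1}}
\setlist[enumerate]{label=(\roman*),noitemsep}

\begin{document}

\title{Sharp regularity of the minimiser of one-dimensional interaction energies with general convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

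\begin{abstract}
We study interaction energies on the line whose repulsive potential is convex away from the origin and has infinite slope there. No comparison with a power law is assumed. For convex external potentials we give a formula for the minimiser, characterise its support, and compute its leading-order behaviour at the endpoints. We find necessary and sufficient conditions on the interaction for all such minimisers to have a density, and, in the absence of barriers, a continuous density. Under the first condition the density is bounded from below inside its support, which confirms an expectation of Kimura and van Meurs. Without it, the minimiser can be singular continuous. If the repulsive force is also convex, we obtain the optimal modulus of continuity for external potentials of class $C^{1,1}$ which need not be convex.
\end{abstract}

\section{Introduction}

This paper concerns the minimiser $\rb$ of the energy
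\begin{equation}\label{E}
 E(\rho)=\frac12\iint V(t-s)\,d\rho(s)\,d\rho(t)+\int U\,d\rho,\qquad \rho\in\mathcal P(S).
\end{equation}
Here $S\subset\R$ is a closed interval with endpoints $-\infty\le s_1<s_2\le\infty$, and $\mathcal P(S)$ is the set of probability measures on $S$. Finite endpoints of $S$ are called barriers.

Kimura and van Meurs \cite[Thms.~1.4 and 1.5]{KvM} treat convex $U$ and potentials $V=V_a+\Vreg$ which are convex on $(0,\infty)$, where
\[
 V_a(r)=|r|^{-a}\quad(0<a<1),\qquad V_0(r)=-\log|r|,
\]
and $\Vreg$, $U$ have at least $\ell+1\ge2$ locally integrable derivatives. They show that $\rb$ has a density on an interval $[t_1,t_2]$. Its expansion at $t_i$ starts with $C_i|t-t_i|^{-(1-a)/2}$ at a barrier, and with $C_i|t-t_i|^{(1+a)/2}$ in the absence of barriers, for some $C_i\ge0$. They prove positivity of the density for $\ell\ge3$ and expect it for $\ell\ge1$. Their method is Carleman's inversion formula, which is tied to $V_a$.

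We drop the splitting $V=V_a+\Vreg$, and put no smoothness or scaling hypothesis in its place. The power $r^{(1+a)/2}$ is then replaced by a function $H(r)$ determined by $V$. After reviewing earlier work, we state our results for convex $U$ (Case 1) and for non-convex $U$ (Case 2).

\subsection{Earlier work}

For Riesz potentials, Carrillo, Delgadino and Mellet \cite{CDM} derive regularity of minimisers from the obstacle problem. Optimal regularity for that problem is due to Caffarelli, Salsa and Silvestre \cite{CSS} for the fractional Laplacian, and to Ros-Oton and Weidner \cite{RW} for kernels comparable to its kernel. For the linear Dirichlet problem, Grube and Ros-Oton \cite{GRO} prove optimal boundary regularity and a Hopf lemma when the symbol is comparable to a power. These results hold in every dimension, but for operators of a fixed order.

For more general potentials in one dimension, the closest results that we know of are the following. Carazzato and Pratelli prove, for attractive-repulsive potentials which are $C^1$ and strictly convex on $(0,\infty)$, that minimisers are bounded and supported on an interval (see the introduction of \cite{CFP}). Carazzato, Fusco and Pratelli \cite{CFP} prove that bounded critical points supported on an interval are continuous in its interior. They assume that $V'$ is concave near $0$ and that $\liminf_{r\downarrow0}V'(r/2)/V'(r)>1$.

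Our starting point is that $\rho\mapsto(V*\rho)''$ generates a symmetric L\'evy process. This form of the generator, and the resulting link between Green operators of intervals and convolution equations, are due to Sakhnovich \cite{Sak07,Sak12}, following Kac and Widom. The function $H$ is the renewal function of the ladder heights of the process. Its role in boundary estimates is well established \cite{Sil,GR,BGR}. What we add is the solution of the minimisation problem in these terms, including the free boundary, the exact constants and the sharp regularity criteria.

\subsection{Case 1: convex external potentials}

\emph{Assumptions on the potentials}. Throughout the paper,
\begin{equation}\label{V}
\begin{gathered}
 V\in L^1_{\rm loc}(\R)\text{ is even, and is finite and convex on }(0,\infty),\\
 V(0)=V(0+)\in(-\infty,\infty],\qquad V'(0+)=-\infty,\qquad V'(\infty)=0.
\end{gathered}
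\end{equation}
In Case 1 we also assume that
\begin{equation}\label{U}
 U:\R\to\R\text{ is convex},\qquad U(t)\to\infty\text{ as }|t|\to\infty\text{ in }S.
\end{equation}
For unbounded $S$ we read \eqref{E} as the integral of $\frac12[V(t-s)+U(t)+U(s)]$, which is bounded from below. Both settings of \cite{KvM} are included, after extending the potentials to $\R$.

\medskip
\emph{Objects determined by $V$}. Let $\nu$ be the non-negative measure $V''$ on $\R\setminus\{0\}$, and set
\[
 \psi(\xi):=\int_\R(1-\cos\xi y)\,d\nu(y),\qquad K(r):=\int_0^r y|V'(y)|\,dy.
\]
If $V\in L^1(\R)$, then $\psi(\xi)=\xi^2\int V(r)e^{-i\xi r}dr$. We define a probability measure $R$ on $\R$ and a non-decreasing function $H$, which vanishes on $(-\infty,0]$, by
\begin{equation}\label{RH}
 \int_\R e^{i\xi x}\,dR(x)=\frac1{1+\psi(\xi)},\qquad
 \int_0^\infty e^{-zx}\,dH(x)=\exp\Big(-\frac1\pi\int_0^\infty\frac{\log\psi(z\xi)}{1+\xi^2}\,d\xi\Big)
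\end{equation}
for $\xi\in\R$ and $z>0$. By \cite[Prop.~2.4]{BGR}, with absolute constants in both directions,
\begin{equation}\label{HK}
 H(r)\asymp r/\sqrt{K(r)}\qquad(r>0).
\end{equation}

Let $I=(t_1,t_2)$ be any bounded, non-empty interval. We denote by $G(x,\cdot)$ the expected occupation measure, up to the exit from $I$, of the L\'evy process with exponent $\psi$ started at $x$. For a measure $\mu$ we set $G\mu:=\int_I G(x,\cdot)\,d\mu(x)$. Proposition \ref{p:M} shows that the weak limits
\[
 M_i:=\lim_{I\ni x\to t_i}\frac{G(x,\cdot)}{H(|x-t_i|)},\qquad i=1,2,
\]
exist and are non-zero. Finally, we define the numbers
\begin{equation}\label{k}
 k_0:=\frac1{2M_1(I)},\qquad k_1:=k_0+\int U'\,dM_1,\qquad k_2:=k_0-\int U'\,dM_2.
\end{equation}

\medskip
\emph{Main results of Case 1}.

\begin{thm}[The minimiser and its behaviour at the endpoints]\label{t:1}
Assume \eqref{V} and \eqref{U}. Then $E$ has a unique minimiser $\rb\in\mathcal P(S)$. It has no atoms, its support is the closure of a bounded interval $I=(t_1,t_2)$, and $V*\rb+U$ is continuous on $\R$ and constant on $\overline I$. Moreover:
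\begin{enumerate}
\item $\rb=GU''+k_1M_1+k_2M_2$.
\item $I$ is the only bounded, non-empty open interval in $S$ for which
\begin{equation}\label{MRS}
 k_i\ge0,\qquad\text{and}\qquad k_i=0\ \text{ if }t_i\ne s_i\qquad(i=1,2).
\end{equation}
\item $\rb([t_i-r,t_i+r])=k_iH(r)+O(H(r)^2)$ as $r\downarrow0$, and
\[
 k_1^2-k_2^2=2\int U'\,d\rb.
\]
\item Suppose that $k_1=k_2=0$, as is the case if $S=\R$, and that $U\in C^2(\overline I)$. Then $\rb$ has a density which is continuous on $\R$ and positive on $I$, and
\[
 \lim_{I\ni t\to t_i}\frac{\rb(t)}{H(|t-t_i|)}=\int U''\,dM_i\in(0,\infty).
\]
\end{enumerate}
\end{thm}

For $V=V_0$, the equations $k_1=k_2=0$ are the Mhaskar--Rakhmanov--Saff equations (cf.\ \cite{MS}). The identity in (iii) is of Pohozaev type; see \cite{RS} for the fractional Laplacian.

When $U$ is merely convex, the regularity of $\rb$ is governed by that of $R$.

\begin{thm}[Sharp criteria for a density]\label{t:2}
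Assume \eqref{V} and \eqref{U}.
\begin{enumerate}
\item If $R$ is absolutely continuous, then so is $\rb$, and there is $c>0$ such that
\[
 \rb(t)\ge c\,H(t-t_1)H(t_2-t)\quad\text{for a.e. }t\in I.
\]
This applies whenever $V'$ is absolutely continuous on compact subsets of $(0,1)$.
\item If $(1+\psi)^{-1}\in L^1(\R)$, then $H\in C^1((0,\infty))$ and the density is continuous on $I$. On the half of $I$ adjacent to $t_i$,
\[
 \rb(t)=k_iH'(|t-t_i|)+g_i(t),\qquad g_i(t_i)=0,\qquad |g_i(t)-g_i(s)|\le C\,\Omega(|t-s|),
\]
where $\Omega(\delta):=\int_\R(1\wedge\delta|\xi|)(1+\psi(\xi))^{-1}d\xi$.
\item Conversely, let $S=\R$ and $U(t)=|t|$. If $\rb$ is absolutely continuous, then so is $R$. If $\rb$ has a bounded density, then $(1+\psi)^{-1}\in L^1(\R)$.
\item There exists $V\in L^1(\R)$ satisfying \eqref{V} and $V(0)=\infty$ for which $\rb$ is purely singular, both for $S=\R$, $U(t)=|t|$ and for $S=[0,1]$, $U=0$.
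\end{enumerate}
\end{thm}

\emph{Outline of the proofs}. The distribution function of $\rb$ solves an exterior Dirichlet problem for the L\'evy process. The same observation shows that the atomless measures on $\overline I$ with affine potential form a space of dimension at most two. This dimension count yields the limits $M_i$, and takes the place of a boundary Harnack principle. We then solve the integral equation on an arbitrary interval, and show that $k_i$ decides whether $V*\rho+U$ decreases just outside $t_i$. For Theorem \ref{t:2} we write $\rb$ locally as the convolution of $R$ with a finite measure.

\subsection{Case 2: non-convex external potentials}

\emph{Assumptions on the potentials}. In Case 2 we take $S=\R$ and assume, besides \eqref{V}, that
\begin{equation}\label{V2}
 V'\text{ is concave on }(0,\infty),\qquad U,\Vreg\in C^{1,1}_{\rm loc}(\R),\qquad \Vreg\text{ is even}.
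\end{equation}
The interaction potential is now $W=V+\Vreg$. This covers every even $W\in L^1_{\rm loc}(\R)\cap C^{1,1}_{\rm loc}(\R\setminus\{0\})$ with $W(0)=W(0+)$ and $W'(0+)=-\infty$ such that $W'$ is concave on some $(0,r_0)$. Indeed, take $V=W$ near $0$, continue $V'$ along a tangent line until it vanishes, and extend it by zero.

\begin{thm}[Optimal modulus of continuity]\label{t:3}
Assume \eqref{V} and \eqref{V2}. Let $\rb$ minimise \eqref{E}, with $W$ in place of $V$, among compactly supported probability measures. Then $\rb$ has a density, and
\[
 |\rb(t)-\rb(s)|\le C\Lambda\,H(|t-s|)\qquad\text{for all }s,t\in\R.
\]
Here $\Lambda$ is the Lipschitz constant of $(U+\Vreg*\rb)'$ on an open interval containing $\supp\rb$, and $C$ depends only on $V$ and the diameter of $\supp\rb$.
\end{thm}

By Theorem \ref{t:1}(iv) with $U(t)=t^2$, the modulus $H$ is optimal for every such $V$. Nothing is assumed on the shape of the support. The main step of the proof is to cut $\rb$ at a gap of its support, and to show that each of the two pieces is a subsolution, with a constant independent of the gap.

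\subsection{Discussion}

\textit{Comparison with \cite{KvM}}. In the setting of that paper, we obtain positivity for every $\ell\ge1$, formulas for the constants $C_i$, and $C_i>0$ (Corollary \ref{c}). Theorem \ref{t:2}(iv) shows that convexity, integrability and blow-up of $V$ do not by themselves produce a density. Hence Theorem \ref{t:1}(iii) has to be stated for the measure.

\smallskip
\textit{Comparison with \cite{CFP,RW}}. For minimisers, Theorem \ref{t:3} strengthens the interior continuity in \cite{CFP} to the optimal global modulus. It needs no condition on $V'(r/2)/V'(r)$, no a priori bound, and no connectedness of the support. On the other hand, \cite{CFP} covers critical points and allows slightly rougher potentials away from $0$. The hypothesis of \cite{RW} corresponds to $V''(r)\asymp r^{-2-a}$ for some $|a|<1$.

\smallskip
\textit{What is not proved here}. We do not extend to general $V$ the interior $W^{\ell,p}$ estimates of \cite{KvM}, nor its H\"older estimates on the remainders beyond Theorem \ref{t:2}(ii). If $k_1>0=k_2$, we have the bounds of Theorem \ref{t:2} at $t_2$, but no exact limit there.

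\smallskip
Section \ref{s:prel} collects facts on the L\'evy process, and Section \ref{s:IE} solves the integral equation on a given interval. Sections \ref{s:1}--\ref{s:3} contain the proofs of the three theorems. Section \ref{s:appl} gives applications.

\section{Preliminaries}\label{s:prel}

We use the following notation. The letters $c,C$ denote positive constants which may change from line to line.
\begin{center}
\begin{tabular}{ll}
$\Leb$, $|J|$ & Lebesgue measure; length of an interval $J$\\
$\|\mu\|$ & total variation of a signed measure\\
$f_\eps$, $\mu_\eps$ & convolution with a standard mollifier supported in $[-\eps,\eps]$\\
$F_\sigma$ & distribution function, $F_\sigma(x):=\sigma((-\infty,x])$\\
$h_\sigma$ & $V*\sigma+U$\\
$V'$, $U'$ & right derivatives; thus $|V'(r)|=\nu((r,\infty))$ for $r>0$
\end{tabular}
\end{center}

By \eqref{V} and Fubini's theorem,
\begin{equation}\label{tent}
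 V(r)-V(1)=\int_0^\infty\big[(y-|r|)_+-(y-1)_+\big]\,d\nu(y),
\end{equation}
where the integrand has one sign for each $r$. Likewise,
\[
 \int_0^\infty(y\wedge r)^2\,d\nu(y)=2K(r)=2\int_0^r\big(V(y)-V(r)\big)\,dy<\infty.
\]
Hence $\nu$ is a symmetric L\'evy measure. It has infinite mass because $V'(0+)=-\infty$. We set
\[
 \A\varphi(x):=\int_0^\infty\big[\varphi(x+y)+\varphi(x-y)-2\varphi(x)\big]\,d\nu(y),\qquad\varphi\in C_b^2(\R).
\]
The second derivative of $(y-|\cdot|)_+$ is $\delta_y+\delta_{-y}-2\delta_0$. Therefore \eqref{tent} gives $\A\varphi=V*\varphi''$ whenever $\varphi'\in C_c^\infty(\R)$. For a finite signed measure $\sigma$ with compact support we define the distribution $\A\sigma$ by duality. Then
\begin{equation}\label{Asigma}
 \A\sigma=(V*\sigma)''\ \text{ on }\R,\qquad \A\sigma=\nu*\sigma\ \text{ on }\R\setminus\supp\sigma.
\end{equation}

Let $(X_\theta)_{\theta\ge0}$ be the L\'evy process with generator $\A$. For open $D\subset\R$ let $\tau_D:=\inf\{\theta\ge0:X_\theta\notin D\}$ and
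\[
 G_Df(x)=\int f(y)\,G_D(x,dy):=\EE^x\!\int_0^{\tau_D}f(X_\theta)\,d\theta,\qquad
 G_D^1f(x):=\EE^x\!\int_0^{\tau_D}e^{-\theta}f(X_\theta)\,d\theta.
\]
Both vanish for $x\notin D$. We have $R=G^1_\R(0,\cdot)$, and we abbreviate $G_+:=G_{(0,\infty)}$. Besides the strong Markov property, quasi-left-continuity and the compensation formula for jumps \cite{Ber}, we use the following known results.

\begin{prop}[Facts on symmetric L\'evy processes]\label{p:facts}\
\begin{enumerate}
\item \cite[Thms.~27.4, 27.7 and \S54]{Sato}: For $\theta>0$ the law of $X_\theta$ has no atoms. It is absolutely continuous if the absolutely continuous part of $\nu$ has infinite mass. It is unimodal if $\nu$ has a non-increasing density on $(0,\infty)$.
\item \cite[Thm.~II.5]{Ber}: $G_D$ and $G^1_D$ are symmetric with respect to $\Leb$.
\item Dynkin's formula: for $\varphi\in C_b^2(\R)$ and bounded $D$,
\[
 \varphi(x)=\EE^x\varphi(X_{\tau_D})-G_D\A\varphi(x)
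 =\EE^x\big[e^{-\tau_D}\varphi(X_{\tau_D})\big]+G^1_D(\varphi-\A\varphi)(x).
\]
\item \cite[Thm.~VI.20]{Ber}, \cite[\S2]{BGR}: $H$ is subadditive, satisfies \eqref{HK}, and for Borel $f\ge0$,
\begin{equation}\label{half}
 G_+f(x)=\int_0^x\int_0^\infty f(x-u+v)\,dH(v)\,dH(u),\qquad x>0.
\end{equation}
\end{enumerate}
\end{prop}

No constant appears in \eqref{half}, because in the normalisation \eqref{RH} both ladder time processes have Laplace exponent $\sqrt q$. Since $\nu$ has infinite mass, $K(r)/r^2\to\infty$ as $r\downarrow0$, and thus $H(0+)=0$. By subadditivity, $H$ is continuous and $dH(J)\le H(|J|)$ for every interval $J$.

The estimates in the next lemma are standard; compare \cite{GR,BGR}.

\begin{lem}[Estimates on an interval]\label{l:G}
Let $I=(0,L)$, $G=G_I$, $x\in I$ and $p(x):=\PP^x(X_{\tau_I}\ge L)$.
\begin{enumerate}
\item $G(x,J)\le H(x\wedge(L-x))H(|J|)$ for each interval $J$. Also, $G_+(z,[0,r])\le H(r)^2$ for all $z,r>0$.
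\item $p(x)\le H(x)/H(L)$.
\item If $f\in C(\overline I)$, then $Gf\in C(\R)$. If $R\ll\Leb$, then $G_I^1f\in C(\R)$ for all bounded Borel $f$.
\item For each bounded open interval $D\ni0$ there is a finite measure $\lambda$ with $R\le G_D(0,\cdot)*\lambda$. In particular, $R(J)\le CH(|J|)$ for all intervals $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $G\le G_+$, \eqref{half} and reflection. For its second claim, note that $z-u+v\le r$ forces $u\in[z-r,z]$ and $v\le r$.

For (ii), insert $f(y)=e^{-zy}$ in $G_+f(x)\ge\EE^xG_+f(X_{\tau_I})$, use \eqref{half}, and cancel the factor $\int e^{-zv}dH(v)$. Letting $z\downarrow0$ gives $H(x)\ge\EE^xH(X_{\tau_I})\ge H(L)p(x)$.

For (iii), extend $f$ to a compactly supported function, continuous in the first case. Let $\delta>0$ and $D=I\cap(I-\delta)$. If $z\notin D$, then at most one of $z$ and $z+\delta$ lies in $I$, and that point is within $\delta$ of $\partial I$. The strong Markov property at $\tau_D$ and (i) give
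\[
 |Gf(\cdot+\delta)-Gf|\le G_D|f(\cdot+\delta)-f|+\|f\|_\infty H(L)H(\delta)\quad\text{on }\R.
\]
This proves the first claim. The same bound holds for $G^1$. There the first term is at most $R*|f(\cdot+\delta)-f|$, which tends to $0$ uniformly if $R\ll\Leb$.

For (iv), let $\mu:=\EE^0[e^{-\tau_D};X_{\tau_D}\in\cdot\,]$, so that $\|\mu\|<1$. The strong Markov property gives $R=G^1_D(0,\cdot)+\mu*R$. Hence $R=G_D^1(0,\cdot)*\sum_{n\ge0}\mu^{*n}$. The last claim follows from (i).
\end{proof}

Dynkin's formula for $\varphi\in C_c^\infty(I)$ reads $G\A\varphi=-\varphi$. Hence, for finite measures $\mu$,
\begin{equation}\label{AG}
 \A(G\mu)=-\mu\quad\text{on }I.
\end{equation}

\begin{lem}[Absence of gaps]\label{l:gap}
Let $\sigma\ge0$ be a finite measure with compact support. Let $J$ be an open interval which is disjoint from $\supp\sigma$ and has an endpoint in $\supp\sigma$. Then $\A\sigma$ is a non-negative, non-zero measure on $J$. In particular, if $\sigma\neq0$ is carried by $\overline I$ and $\A\sigma\le0$ on $I$, then $\supp\sigma=\overline I$.
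\end{lem}

\begin{proof}
Say the left endpoint $\alpha$ of $J$ is in $\supp\sigma$. Since $\nu$ has infinite mass near $0$, there is $y\in\supp\nu\cap(0,|J|)$. Then $\alpha+y\in J\cap\supp(\nu*\sigma)$, and we conclude by \eqref{Asigma}.
\end{proof}

\section{The integral equation on a given interval}\label{s:IE}

In this section $I=(0,L)$ is arbitrary, and $G$, $p$ are as in Lemma \ref{l:G}. We first construct the measures $M_i$, and then solve the equation $h_\sigma=\text{const}$ on $I$.

\subsection{The boundary measures $M_1$ and $M_2$}

\begin{lem}[Formula for the distribution function]\label{l:F}
Let $\sigma$ be a finite signed measure on $\overline I$ without atoms. If $(V*\sigma)'=-f$ on $I$, where $f$ has bounded variation, then $F_\sigma=\sigma(I)p+Gf$ on $I$.
\end{lem}

\begin{proof}
Write $F=F_\sigma$, $I_n=(\frac1n,L-\frac1n)$ and $\tau_n=\tau_{I_n}$. For $\eps<\frac1n$ we have $\A F_\eps=(V*\sigma_\eps)'=-f_\eps$ on $I_n$. Hence
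\[
 F_\eps(x)=\EE^xF_\eps(X_{\tau_n})+G_{I_n}f_\eps(x).
\]
As $\eps\to0$, $F_\eps\to F$ uniformly, and $f_\eps\to f$ boundedly outside a countable set. Since $G_{I_n}(x,\cdot)$ has no atoms, the identity holds for $F$ and $f$. By quasi-left-continuity, $\tau_n\uparrow\tau_I$ and $X_{\tau_n}\to X_{\tau_I}$ almost surely. Since $F$ is continuous, the claim follows as $n\to\infty$.
\end{proof}

The following limit is related to the convergence of processes conditioned to stay positive \cite{CD}. We give a direct proof.

\begin{prop}[Boundary measures]\label{p:M}
As $x\downarrow0$, $G(x,\cdot)/H(x)$ converges weakly to a measure $M_1\le dH$. It satisfies $\A M_1=0$ on $I$, $\supp M_1=\overline I$, and, for $0<r<L$,
\begin{equation}\label{Medge}
 H(r)-\frac{H(r)^2}{H(L)}\le M_1([0,r])\le H(r),\qquad M_1([L-r,L])\le\frac{H(r)^2}{H(L-r)}.
\end{equation}
The limit $M_2$ exists as well, and is the mirror image of $M_1$.
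\end{prop}

\begin{proof}
\textit{Step 1: limit points.} The measures $G(x,\cdot)/H(x)$ have mass at most $H(L)$. Let $M$ be a weak limit point as $x\downarrow0$. By \eqref{half},
\begin{equation}\label{halflim}
 G_+f(x)/H(x)\to\int f\,dH\qquad\text{for all }f\in C_c(\R).
\end{equation}
Thus $M\le dH$. In particular $M$ has no atoms, and the masses of intervals converge along the subsequence. For $\varphi\in C_c^\infty(I)$ and small $x$ we have $G\A\varphi(x)=-\varphi(x)=0$. Hence $\A M=0$ on $I$.

We use the strong Markov property at the exits from $I$ and from $(0,L-r)$ respectively. With Lemma \ref{l:G} and \eqref{half}, this gives for small $x$
\begin{align*}
 G(x,[0,r])&\ge G_+(x,[0,r])-p(x)H(r)^2\ge H(x)\Big(H(r-x)-\frac{H(r)^2}{H(L)}\Big),\\
 G(x,[L-r,L])&\le\frac{H(x)}{H(L-r)}H(r)^2.
\end{align*}
So $M$ satisfies \eqref{Medge}. Then $M\ne0$, and $\supp M=\overline I$ by Lemma \ref{l:gap}.

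\step{Step 2: the limit point is unique.} Let $\mathcal N$ be the space of finite signed measures $\sigma$ on $\overline I$ without atoms such that $\A\sigma=0$ on $I$. For such $\sigma$, $(V*\sigma)'$ is constant on $I$. By Lemma \ref{l:F}, $F_\sigma$ is a linear combination of $p$ and $G1$. Hence $\dim\mathcal N\le2$. By \eqref{Medge}, the limit
\[
 \lim_{r\downarrow0}\frac1{H(r)}\big(\sigma([0,r]),\,\sigma([L-r,L])\big)
\]
equals $(1,0)$ for $\sigma=M$ and $(0,1)$ for its mirror image. These two measures therefore form a basis of $\mathcal N$. Every other limit point belongs to $\mathcal N$ and has the limit $(1,0)$, so it equals $M$.
\end{proof}

We record three consequences. First, since $M_1$ has no atoms,
\begin{equation}\label{lim}
 Gf(x)/H(x)\to\int f\,dM_1\qquad(x\downarrow0)
\end{equation}
for all bounded $f$ with countably many discontinuities, and similarly at $L$. Second, $G(x,\cdot)$ has support $\overline I$ for $x\in I$, by \eqref{AG} and Lemma \ref{l:gap}. Therefore
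\begin{equation}\label{Hopf}
 Gf>0\text{ on }I\quad\text{and}\quad\int f\,dM_i>0\qquad\text{if }f\in C(\overline I),\ f\ge0,\ f\not\equiv0.
\end{equation}
Third, the potential of the probability measure $\omega:=k_0(M_1+M_2)$ is affine a.e.\ on $I$ and symmetric about $L/2$, hence constant. Lemma \ref{l:F} and \eqref{Medge} give
\begin{equation}\label{p}
 p=F_\omega,\qquad\lim_{x\downarrow0}\frac{p(x)}{H(x)}=\lim_{x\downarrow0}\frac{1-p(L-x)}{H(x)}=k_0.
\end{equation}

\subsection{The solution of the integral equation}

\begin{thm}[Solution formula]\label{t:IE}
Let $U:\R\to\R$ be convex. Then
\[
 \sigma=\sigma_I:=GU''+k_1M_1+k_2M_2
\]
is the only finite signed measure on $\overline I$, without atoms and with $\sigma(I)=1$, for which $h_\sigma$ is constant a.e.\ on $I$. Moreover:
\begin{enumerate}
\item $h_\sigma\in C(\R)$, and both statements of Theorem \ref{t:1}(iii) hold for $\sigma$.
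\item Let $k_1,k_2\ge0$. If $k_1=0$, then $h_\sigma\ge h_\sigma(0)$ on $(-\infty,0)$. If $k_1>0$, then $h_\sigma<h_\sigma(0)$ on some interval $(-\eps,0)$. The mirrored statements hold at $L$.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1: $\sigma$ is the unique solution.} Uniqueness follows from Lemma \ref{l:F} with $f=U'$. Since $U''(I)<\infty$, Lemma \ref{l:G}(i) and Proposition \ref{p:M} give $|\sigma|(J)\le CH(|J|)$ for all intervals $J$, and
\begin{equation}\label{edge}
 \sigma([0,r])=k_1H(r)+O(H(r)^2),\qquad\sigma([L-r,L])=k_2H(r)+O(H(r)^2).
\end{equation}
By \eqref{AG}, $\A\sigma=-U''$ on $I$. Thus $(V*\sigma)'=-(U'+b)$ on $I$ for some $b\in\R$, and Lemma \ref{l:F} gives $F_\sigma=\sigma(I)p+G(U'+b)$. Comparing this with \eqref{edge} by means of \eqref{lim} and \eqref{p}, we find
\[
 k_1=\sigma(I)k_0+\int U'dM_1+bM_1(I),\qquad k_2=\sigma(I)k_0-\int U'dM_2-bM_1(I).
\]
In view of \eqref{k}, this forces $\sigma(I)=1$ and $b=0$.

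\step{Step 2: $h_\sigma$ is continuous.} By \eqref{HK}, for all $t\in\R$ and $\delta>0$,
\[
 \int\big(V(t-s)-V(\delta)\big)_+\,d|\sigma|(s)\le C\int_0^\delta|V'|H\le C\int_0^\delta\frac{K'}{\sqrt K}\le C\sqrt{K(\delta)}.
\]
Hence the continuous functions $(V\wedge V(\delta))*\sigma$ converge uniformly to $V*\sigma$ as $\delta\downarrow0$.

\step{Step 3: the identity for $k_1^2-k_2^2$.} By \eqref{k}, $\int U'd\omega=k_0(k_1-k_2)$. The function $GU'=F_\sigma-F_\omega$ is continuous, has bounded variation, and vanishes at $0$ and $L$. Integrating by parts,
\[
 \int U'\,d(GU'')=\int_I GU'\,dU''=k_0(k_1-k_2)-\int U'\,d\sigma.
\]
Adding $k_1\int U'dM_1=k_1(k_1-k_0)$ and $k_2\int U'dM_2=k_2(k_0-k_2)$ to both sides yields $2\int U'd\sigma=k_1^2-k_2^2$. This completes the proof of (i).

\step{Step 4: proof of (ii).} Now $\sigma\ge0$. The function $h_\sigma$ is convex on $(-\infty,0]$. By monotone convergence, its left derivative at $0$ is
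\[
 h_\sigma'(0-)=U'(0-)+\int|V'|\,d\sigma=U'(0-)+\int_0^\infty\sigma([0,y])\,d\nu(y).
\]
It suffices to show that this is $+\infty$ if $k_1>0$, and non-positive if $k_1=0$.

\step{Step 4a: $k_1>0$.} Subadditivity gives $H(r)y/r\le2H(y)$ for $0<y\le r$. Hence, for $r\le1$,
\[
 \frac c{H(r)}\le\frac{2K(r)}{r^2}H(r)=\int_0^\infty H(r)\Big(1\wedge\frac yr\Big)^2d\nu(y)\le2\int_0^\infty H(y\wedge1)\,d\nu(y).
\]
Letting $r\downarrow0$ shows that $H$ is not $\nu$-integrable near $0$. By \eqref{edge}, $h_\sigma'(0-)=+\infty$.

\step{Step 4b: $k_1=0$.} At $y\in I$, the rate of jumps into $(-\infty,0)$ is $|V'(y)|$. By the compensation formula, $G|V'|(x)$ is the probability of leaving $I$ by such a jump. Thus $G|V'|\le1-p$ on $I$. We apply \eqref{lim} at $L$ to $|V'|\wedge n$, use \eqref{p}, and let $n\to\infty$. This gives $\int|V'|\,dM_2\le k_0$. Also,
\[
 \int|V'|\,d(GU'')\le\int_I(1-p)\,dU''=-U'(0+)+\int U'd\omega=-U'(0+)-k_0k_2.
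\]
Together, these bounds give
\begin{equation}\label{force}
 \int|V'|\,d\sigma\le-U'(0+),
\end{equation}
and so $h_\sigma'(0-)\le U'(0-)-U'(0+)\le0$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:1}

The proof has five steps. Step 1 is classical, and Step 3 is the convexity argument of \cite{MS,KvM}.

\step{Step 1: existence and the variational inequalities.} By \eqref{V} and \eqref{U}, the function $V(t-s)+U(t)+U(s)$ is lower semi-continuous and at least $c(|t|+|s|)-C$ on $S\times S$. Hence a minimiser exists. Let $\rb$ be any minimiser. It has a finite first moment, so $h:=h_{\rb}$ is lower semi-continuous and tends to $\infty$ as $|t|\to\infty$ in $S$. The number $\Cb:=\int h\,d\rb$ is finite.

Let $\mu$ be the normalised restriction of $\rb$, or of $\Leb$, to a bounded Borel subset of $S$. Differentiating $E((1-\eps)\rb+\eps\mu)$ at $\eps=0$ gives $\int h\,d\mu\ge\Cb$. Thus $h\ge\Cb$ holds both $\Leb$-a.e.\ and $\rb$-a.e.\ on $S$, and then $h=\Cb$ holds $\rb$-a.e. By lower semi-continuity,
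\begin{equation}\label{EL}
 h\ge\Cb\ \text{ a.e.\ on }S,\qquad h\le\Cb\ \text{ on }\supp\rb.
\end{equation}
In particular, $\supp\rb$ is compact.

\step{Step 2: $\rb$ has no atoms.} This is clear if $V(0)=\infty$. Otherwise $h$ is continuous, and by \eqref{EL} it attains its minimum over $S$ at every $t\in\supp\rb$. By reflection we may assume $t<s_2$. Set $d(\eps):=V(0)-V(\eps)$. Then $d(\eps)/\eps\to\infty$, and $|V(r+\eps)-V(r)|\le d(\eps)$ for all $r\in\R$. By dominated convergence,
\[
 0\le\frac{h(t+\eps)-h(t)}{d(\eps)}\to-\rb(\{t\})\qquad(\eps\downarrow0).
\]

\step{Step 3: $\supp\rb$ is an interval.} Suppose that $(\alpha,\beta)$ is a bounded component of $\R\setminus\supp\rb$. Then $h$ is convex on $[\alpha,\beta]$, and \eqref{EL} gives $h=\Cb$ a.e.\ there. Thus $\A\rb=-U''\le0$ on $(\alpha,\beta)$, which contradicts Lemma \ref{l:gap}. Hence $\supp\rb=\overline I$ for some $I=(t_1,t_2)$, and $h=\Cb$ a.e.\ on $I$.

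Theorem \ref{t:IE} now gives $\rb=\sigma_I$, the continuity of $h$, and parts (i) and (iii). Since $\rb\ge0$, \eqref{edge} shows that $k_i\ge0$. If $t_i\ne s_i$, then \eqref{EL} and Theorem \ref{t:IE}(ii) exclude $k_i>0$. So $I$ satisfies \eqref{MRS}.

\step{Step 4: uniqueness.} Let $J\subset S$ be any bounded interval which satisfies \eqref{MRS}. Then $\sigma:=\sigma_J$ is a probability measure. By Theorem \ref{t:IE}, $h_\sigma$ attains its minimum over $S$ at each point of $\overline J$. Set $\zeta:=\rb-\sigma$. Then
\[
 0\ge E(\rb)-E(\sigma)=\int h_\sigma\,d\zeta+\frac12\iint V(t-s)\,d\zeta\,d\zeta
 \ge\frac12\int_0^\infty\!\!\int_\R\zeta((x,x+y])^2\,dx\,d\nu(y).
\]
In the last step we used \eqref{tent} and $\zeta(\R)=0$. Fubini's theorem applies because $\rb$ and $\sigma$ have compact supports and continuous potentials. Hence the continuous, compactly supported function $F_\zeta$ has a period $y>0$, and so it vanishes. Thus $\rb=\sigma_J$.

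By Step 3, every minimiser is of the form $\sigma_J$, so the minimiser is unique. Since $\supp\sigma_J=\overline J$ by Lemma \ref{l:gap}, we also get $J=I$. This proves (ii).

\step{Step 5: proof of (iv).} By (i) and the symmetry of $G$, the density of $\rb$ is the function $Gf$ with $f:=U''\in C(\overline I)$. We have $f\ge0$, and $f\not\equiv0$ because $\rb\ne0$. The claims follow from Lemma \ref{l:G}(iii), \eqref{lim} and \eqref{Hopf}.\qed

\section{Proof of Theorem \ref{t:2}}\label{s:2}

We first express each term of $\rb=GU''+k_1M_1+k_2M_2$ through $R$ and $H$.

\begin{lem}[Reduction to $R$]\label{l:R}
Let $I=(0,L)$ and $0<\delta<L$.
\begin{enumerate}
\item For each finite signed measure $\mu$ there is a finite signed measure $\zeta$ with $G\mu=R*\zeta$.
\item There is a finite measure $\mu$ with $M_1=G\mu$ on $(\delta,\infty)$.
\item There is a finite measure $\mu$ with $dH-M_1=G\mu$ on $(-\infty,L/2)$.
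\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\varphi\in C_c^\infty(\R)$, the function $w=R*\varphi$ satisfies $w-\A w=\varphi$. Dynkin's formula gives $G\varphi(x)=w(x)+Gw(x)-\EE^xw(X_{\tau_I})$. Since $R$ is symmetric, we can take
\[
 \zeta=\mu+G\mu-\int\PP^x(X_{\tau_I}\in\cdot\,)\,d\mu(x).
\]

(ii) For $0<x<\delta$, let $\mu_x$ be the law of $X_{\tau_{(0,\delta)}}$ under $\PP^x$, restricted to $[\delta,L]$ and divided by $H(x)$. By Lemma \ref{l:G}(ii), $\|\mu_x\|\le1/H(\delta)$. For $f\in C_c((\delta,\infty))$, the strong Markov property gives $Gf(x)/H(x)=\int Gf\,d\mu_x$. Since $Gf$ is continuous, any weak limit point $\mu$ of $\mu_x$ as $x\downarrow0$ has the stated property.

(iii) Let $\tau_+:=\tau_{(0,\infty)}$ and $T_0:=0$. Define inductively
\[
 T_n':=\inf\{\theta\ge T_n:X_\theta\notin I\},\qquad T_{n+1}:=\inf\{\theta\ge T_n':X_\theta\le L/2\}.
\]
By \eqref{p}, $p\le\frac12$ on $(0,L/2]$. Hence $\PP^x(T_n<\tau_+)\le2^{1-n}p(x)$ for $n\ge1$, and
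\[
 \mu_x:=\frac1{H(x)}\sum_{n\ge1}\PP^x(X_{T_n}\in\cdot\,,\ T_n<\tau_+)
\]
is a measure on $[0,L/2]$ of mass at most $2/H(L)$. If $f\in C_c((-\infty,L/2))$, then $f(X_\theta)=0$ for $T_n'\le\theta<T_{n+1}$. Therefore $(G_+f(x)-Gf(x))/H(x)=\int Gf\,d\mu_x$. We conclude as in (ii), using \eqref{halflim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
In Steps 1--3 we translate so that $I=(0,L)$.

\step{Step 1: absolute continuity.} By Lemma \ref{l:R}(i),(ii) and reflection, on each $(\delta,L-\delta)$ the measure $\rb$ equals $R*\zeta$ for some finite signed measure $\zeta$. Since $\rb$ has no atoms, $R\ll\Leb$ implies $\rb\ll\Leb$. The last sentence of (i) follows from Proposition \ref{p:facts}(i).

\step{Step 2: the lower bound in (i).} Let $J$ be an open interval with $\overline J\subset I$, and let $f:=\rb\wedge1$. For small $\eps$ we have $\A\rb_\eps\le0$ on $J$, and Dynkin's formula gives $\rb_\eps\ge G^1_J\rb_\eps\ge G^1_Jf_\eps$. Since $G_J^1(x,\cdot)\ll\Leb$, we obtain $\rb\ge G^1_Jf$ a.e. The function $G_J^1f$ is continuous by Lemma \ref{l:G}(iii), and $\int G^1_Jf=\int f\,G^1_J1>0$. Hence $\rb\ge c_0>0$ a.e.\ on some open interval $B\subset I$.

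Choose $\varphi\in C_c(B)$ with $\varphi\ge0$, $\varphi\not\equiv0$ and $G\varphi\le c_0$. Let $T$ be the first entrance time of $\supp\varphi$. For every $J$ as above and all small $\eps$, Dynkin's formula on $J\setminus\supp\varphi$ and the strong Markov property give
\[
 \rb_\eps(x)\ge\EE^x\rb_\eps(X_{T\wedge\tau_J})\ge c_0\,\PP^x(T<\tau_J)\ge G_J\varphi(x).
\]
Letting $\eps\to0$ and then $J\uparrow I$, we find $\rb\ge G\varphi$ a.e. By Lemma \ref{l:G}(iii), \eqref{lim} and \eqref{Hopf}, $G\varphi(x)\ge cH(x)H(L-x)$ on $I$.

\step{Step 3: proof of (ii).} By Fourier inversion, $R$ has a bounded density with modulus of continuity at most $\Omega$. By Lemma \ref{l:R}(i), every $G\mu$ has a density on $\R$ with modulus $C\Omega$. This density vanishes outside $I$. Lemma \ref{l:R}(ii) then shows that $M_1$, $M_2$ and $\rb$ have continuous densities on $I$. Lemma \ref{l:R}(iii), which holds for all $L$, gives $H\in C^1((0,\infty))$. Finally, on $(-\infty,L/2)$ each term on the right of
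\[
 \rb-k_1\,dH=GU''-k_1(dH-M_1)+k_2M_2
\]
is of the form $G\mu$. This proves the expansion at $t_1$, and that at $t_2$ follows by reflection.

\step{Step 4: proof of (iii).} By symmetry $0\in I$, and Theorem \ref{t:1} gives $\rb=2G(0,\cdot)$. By Lemma \ref{l:G}(iv), $R\le\rb*\lambda$ for a finite measure $\lambda$. So $R$ inherits absolute continuity, and boundedness of the density, from $\rb$. In the latter case, Parseval's formula gives
\[
 \int_\R\frac{e^{-\eps\xi^2}}{1+\psi(\xi)}\,d\xi\le2\pi\|R\|_\infty,
\]
and we let $\eps\downarrow0$.

\step{Step 5: proof of (iv).} We use a lacunary L\'evy measure, an idea which goes back to Orey \cite{Orey}. Let
\[
 r_n:=2^{-3^n},\qquad V(r):=\sum_{n\ge1}\Big(1-\frac{|r|}{r_n}\Big)_+.
\]
Then $V\in L^1(\R)$ satisfies \eqref{V} and $V(0)=\infty$, and $\nu=\sum_nr_n^{-1}(\delta_{r_n}+\delta_{-r_n})$. Let $\xi_n:=2\pi/r_n$. Since $r_j/r_n$ is an integer for $j\le n$,
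\[
 \int(1-\cos\xi_nx)\,dR(x)\le\psi(\xi_n)\le\xi_n^2\sum_{j>n}r_j\le8\pi^2r_n\to0.
\]
By the Riemann--Lebesgue lemma, the absolutely continuous part of $R$ has mass zero. Since $G_D(x,\cdot)\ll R(\cdot-x)$, all measures $G_D(x,\cdot)$ are singular. This settles the case $U(t)=|t|$.

The measure $dH$ is singular too, since otherwise \eqref{half} would give $G_+(x,\cdot)$ a non-zero absolutely continuous part. By Proposition \ref{p:M}, $M_1$ and $M_2$ are singular. For $S=[0,1]$ and $U=0$ we have $\rb=k_0(M_1+M_2)$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:3}}\label{s:3}

We rename $U+\Vreg*\rb$ as $U$, and set $h:=V*\rb+U$. The first variation in Section \ref{s:1} gives \eqref{EL} with $S=\R$. This is the only way in which minimality is used. Let $\Sigma:=\supp\rb$, let $[t_1,t_2]$ be its convex hull, and let $L:=t_2-t_1$. Let $N\supset[t_1,t_2]$ be an open interval on which $|U''|\le\Lambda$ a.e.

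\step{Step 1: $-\A\rb\le\Lambda$ on $\R$.} This is the usual semi-convexity bound for obstacle problems. Let $J$ be a component of $\R\setminus\Sigma$. On $\overline J$ the function $V*\rb$ is finite, convex and lower semi-continuous, hence continuous. By \eqref{EL},
\begin{equation}\label{gapEL}
 h\ge\Cb\ \text{ on }\overline J,\qquad h=\Cb\ \text{ on }\partial J.
\end{equation}
The function $\phi:=\Cb-U+\frac\Lambda2t^2$ is convex on $N$. Let $\phi_J$ equal $V*\rb+\frac\Lambda2t^2$ on $J$ and $\phi$ elsewhere. It is convex on $\overline J\cap N$, and by \eqref{gapEL} it lies above $\phi$ with equality on $\partial J$. So its slope can only jump upwards at $\partial J$, and $\phi_J$ is convex on $N$. Therefore $\sup_J\phi_J$ is convex. By \eqref{EL} it equals $V*\rb+\frac\Lambda2t^2$ a.e.\ on $N$. Hence $-\A\rb\le\Lambda$ on $N$. Outside $\Sigma$ we have $\A\rb\ge0$.

\step{Step 2: a comparison estimate.} Let $\sigma\ge0$ be a finite measure on $[b_1,b_2]$ with $-\A\sigma\le\Lambda'$ on $\R$, where $\Lambda'\ge0$. We apply Dynkin's formula to $\sigma_\eps$ on $(b_1-\eps,b_2+\eps)$, use Lemma \ref{l:G}(i), and let $\eps\to0$. This shows that $\sigma$ has a density, and that
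\begin{equation}\label{comp}
 \sigma(x)\le\Lambda'H(b_2-b_1)\,H\big((x-b_1)\wedge(b_2-x)\big)\quad\text{a.e.}
\end{equation}
By Step 1, this applies to $\rb$ on $[t_1,t_2]$.

\step{Step 3: growth away from a gap.} Let $(\alpha,\beta)$ be a bounded component of $\R\setminus\Sigma$. Let $\rho_-$ and $\rho_+$ be the parts of $\rb$ to its left and to its right. By \eqref{gapEL}, $h'(\alpha+)\ge0\ge h'(\beta-)$. Hence
\[
 \int_\alpha^\beta\nu*\rho_-\le\int_\alpha^\beta(V*\rb)''\le U'(\alpha)-U'(\beta)\le\Lambda(\beta-\alpha).
\]
Since $V'$ is concave, $\nu$ has a non-increasing density on $(0,\infty)$. Thus $\A\rho_-=\nu*\rho_-$ is non-increasing on $(\alpha,\infty)$, and so it is at most $2\Lambda$ on $(\frac{\alpha+\beta}2,\infty)$. On that half-line,
\[
 -\A\rho_+=-\A\rb+\A\rho_-\le3\Lambda.
\]
On $(-\infty,\beta)$ we have $-\A\rho_+\le0$. Therefore \eqref{comp} applies to $\rho_+$ on $[\beta,t_2]$ with $\Lambda'=3\Lambda$. By reflection it applies to $\rho_-$ on $[t_1,\alpha]$. Taking the infimum over the countably many components of $\R\setminus\Sigma$, we obtain
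\begin{equation}\label{growth}
 0\le\rb(x)\le3\Lambda H(L)\,H\big(\dist(x,\R\setminus\Sigma)\big)\quad\text{for a.e. }x\in\R.
\end{equation}

\step{Step 4: the modulus of continuity.} Fix $\delta>0$. Let $f$ equal $U''$ on $[t_1,t_2]$ and $0$ elsewhere, and set
\[
 u:=\rb_\eps(\cdot+\delta)-\rb_\eps,\qquad w:=R*\big(f_\eps(\cdot+\delta)-f_\eps\big).
\]
By Proposition \ref{p:facts}(i), $R$ has an even density which is non-increasing on $(0,\infty)$. With Lemma \ref{l:G}(iv), this gives
\[
 \|w\|_\infty\le\Lambda\|R(\cdot+\delta)-R\|_{L^1}=2\Lambda R\big([-\tfrac\delta2,\tfrac\delta2]\big)\le C\Lambda H(\delta).
\]
Let $D:=\{x:\dist(x,\R\setminus\Sigma)>\delta+\eps\}\subset(t_1,t_2)$. By \eqref{EL}, $-\A\rb=f$ in the interior of $\Sigma$. Hence on $D$ we have $-\A u=w-\A w$, that is, $-\A(u-w)=w$. Outside $D$, \eqref{growth} gives $|u|\le3\Lambda H(L)H(2\delta+2\eps)$. Dynkin's formula for $u-w$ on $D$, together with $G_D1\le H(L)^2$, yields
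\[
 \|u\|_\infty\le3\Lambda H(L)H(2\delta+2\eps)+\big(2+H(L)^2\big)\|w\|_\infty.
\]
Letting $\eps\to0$ gives $\|\rb(\cdot+\delta)-\rb\|_{L^\infty}\le C\Lambda H(\delta)$ for all $\delta>0$. Hence $\rb_\eps$ converges uniformly to a representative of $\rb$ with this modulus.\qed

\section{Applications}\label{s:appl}

\subsection{Potentials of Riesz type}

Let $c_0:=\pi$, and $c_a:=\pi/(\Gamma(a)\cos\frac{a\pi}2)$ for $0<a<1$. Then $V_a$ has the exponent $c_a|\xi|^{1+a}$.

\begin{cor}[The setting of Kimura and van Meurs]\label{c}
Assume \eqref{V}, \eqref{U} and $V-V_a\in W^{2,1}(-1,1)$ for some $0\le a<1$. Then
\begin{equation}\label{Ha}
 H(r)\sim\frac{r^{(1+a)/2}}{\sqrt{c_a}\,\Gamma(\frac{3+a}2)}\quad(r\downarrow0),\qquad
 \rb(t)\ge c\,[(t-t_1)(t_2-t)]^{\frac{1+a}2}\quad\text{a.e.\ on }I.
\end{equation}
In particular, the densities in \cite[Thms.~1.4 and 1.5]{KvM} are positive on $I$ for every $\ell\ge1$. The constants in the endpoint expansions of these two theorems are, respectively,
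\[
 C_i=\frac{k_i}{\sqrt{c_a}\,\Gamma(\frac{1+a}2)}>0\qquad\text{and}\qquad
 C_i=\frac{\int U''\,dM_i}{\sqrt{c_a}\,\Gamma(\frac{3+a}2)}>0.
\]
\end{cor}

\begin{proof}
Since $\nu-V_a''$ is a finite signed measure, $\psi(\xi)=c_a|\xi|^{1+a}+O(1)$. Moreover, $\psi$ is continuous, positive on $(0,\infty)$, and at least $c\xi^2$ on $(0,1)$. By dominated convergence in \eqref{RH}, $z^{(1+a)/2}\int e^{-zx}dH(x)\to c_a^{-1/2}$ as $z\to\infty$. Karamata's Tauberian theorem gives the first part of \eqref{Ha}, and Theorem \ref{t:2}(i) gives the second. The densities in \cite{KvM} are continuous on $I$, so they are positive everywhere on $I$.

The formulas for $C_i$, and the positivity of the second one, follow from Theorem \ref{t:1}(iii),(iv). In \cite[Thm.~1.4]{KvM} one has $I=(0,1)$ and $\sup_I|U'|\le|V'(1-)|$. Hence $\int|V'|\,d\rb>|V'(1-)|\ge-U'(0+)$, and \eqref{force} excludes $k_1=0$. By reflection, $k_2>0$.
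\end{proof}

Suppose now only that $|V'(r)|\asymp r^{-1-a}$ near $0$, with $0<a<1$. For a fixed small $\eta>0$ and all small $r$ we then have $\nu((\eta r,r])\ge cr^{-1-a}$. Hence $\psi(\xi)\ge c|\xi|^{1+a}$ for large $|\xi|$, and $\Omega(\delta)\le C\delta^a$. Theorem \ref{t:2}(ii) thus gives an expansion with a $C^a$ remainder, as in \cite[Thm.~1.4]{KvM}, for all such $V$ and all convex $U$.

\subsection{Pile-ups}

Let $S=[0,\infty)$ and $U(t)=\gamma t$ with $\gamma>0$. Theorem \ref{t:1} gives $k_2=0$ and $k_1^2=2\gamma$, and hence $t_1=0$. Therefore, for every $V$ as in \eqref{V},
\[
 \rb=\sqrt{2\gamma}\,M_1,\qquad\rb([0,r])\sim\sqrt{2\gamma}\,H(r)\quad(r\downarrow0).
\]
For $V=V_a$ this agrees with the explicit minimisers in \cite[\S7.1]{KvM}. For the potential $V(r)=r\coth r-\log|2\sinh r|$ of dislocation walls, considered in \cite[\S7.2]{KvM}, it gives $\rb([0,r])\sim\frac2\pi\sqrt{2\gamma r}$.

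\subsection{Potentials which are not comparable to a power}

The table lists three singularities and the order of $H$ given by \eqref{HK}. In each case $V'$ is concave near $0$. So $H$ is both the rate of vanishing in Theorem \ref{t:1}(iv) and the optimal modulus of continuity in Theorem \ref{t:3}. In the last column, $V'(r/2)/V'(r)\to1$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc}
$V(r)$ near $0$ & $r^{-1}(\log\frac1r)^{-2}$ & $\log\log\frac1r$ & $r\log r$\\\hline
order of $H(r)$ & $r(\log\frac1r)^{1/2}$ & $(r\log\frac1r)^{1/2}$ & $(\log\frac1r)^{-1/2}$
\end{tabular}
\end{center}

\end{document}
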